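\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Separated sequences without convexity]{Separated sequences without convexity:\\ the Elton--Odell theorem for arbitrary bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, 46A16; Secondary 46A11, 46B50, 05D10}
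\keywords{Elton--Odell theorem, Kottman theorem, symmetric and toroidal separation, quasi-Banach space, Schwartz space, sum-avoiding set}

\begin{abstract}
We prove that the Elton--Odell theorem holds for every bounded set that is not totally bounded: in a normed or quasi-normed space, such a set $S$ contains a sequence all of whose signed sums of two or more terms lie at distance at least $\e$ from $S$, for some $\e>0$. When $S$ is the unit ball of a normed space, this contains the Elton--Odell theorem with its symmetric and toroidal versions. The proof uses neither linear functionals nor basic sequences. It also determines the range of the two classical separation theorems among infinite-dimensional Fr\'echet spaces and, more generally, locally pseudoconvex $F$-spaces. The Elton--Odell theorem holds for all compatible invariant metrics if and only if the space is not a Schwartz space, whereas Kottman's theorem does so if and only if the space is not a product of lines.
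\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Kottman \cite{Kottman}, every infinite-dimensional normed space contains infinitely many unit vectors at mutual distances greater than $1$. Elton and Odell \cite{EO} confirmed his conjecture that these distances can be kept above $1+\e$ for some $\e>0$; a second proof is due to Freeman, Odell, Sari and Zheng \cite{FOSZ}. Castillo and Papini \cite{CaPa} asked whether sums can be controlled together with differences. H\'ajek, Kania and Russo \cite{HKR} obtained $\|x\pm y\|>1$ in every infinite-dimensional Banach space, and $\|x\pm y\|\geq1+\e$ in large classes of them. Russo \cite{Russo} then deduced the latter estimate in general from the work of Elton and Odell. The toroidal version proposed in \cite{HKR}, where the sign is replaced by an arbitrary complex number of modulus one, was settled in \cite[Theorem~5.1]{AA}.\smallskip

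These results rest on the linear theory of Banach spaces. One selects a basic sequence, works with its blocks, and disposes of spaces containing $c_0$ by James' non-distortion theorem. Convexity of the ball enters at the first step, through the Hahn--Banach theorem. Without it that step can be impossible: Kalton \cite{Kalton} constructed an infinite-dimensional quasi-Banach space containing no basic sequence.\smallskip

The purpose of this paper is to show that the conclusion does not depend on the shape of the ball at all. Observe that $\|x-y\|\geq1+\e$ says precisely that $x-y$ is at distance at least $\e$ from the unit ball. This makes sense with any set in place of the ball, and our main result says that it can always be arranged. By a \emph{signed sum} of a sequence $(x_n)_{n=1}^\infty$ we mean a vector $\sum_{i\in I}\theta_ix_i$, where $I\subseteq\N$ is finite and has \emph{at least two elements}, and the $\theta_i$ are scalars of modulus one.

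\begin{theorema}[The Elton--Odell theorem for arbitrary sets]
Let $S$ be a bounded subset of a real or complex quasi-normed space. If $S$ is not totally bounded, then there are $\e>0$ and a sequence $(x_n)_{n=1}^\infty$ of distinct points of $S$ such that
$$\dist(\sigma,S)\geq\e\quad\text{for every signed sum $\sigma$ of }(x_n)_{n=1}^\infty.$$
\end{theorema}

The set need not be convex, symmetric or measurable, and it may have empty interior. Applied to the unit ball, Theorem~A gives a common proof of the separation theorems quoted above and extends them to all quasi-normed spaces, Kalton's space included.

\begin{corollary}\label{quasi}
For every infinite-dimensional quasi-normed space there is $\e>0$ such that the unit sphere contains a sequence all of whose signed sums have quasi-norm at least $1+\e$.
\end{corollary}

Every sequence in a totally bounded set has arbitrarily small differences. Hence we also obtain a compactness criterion.

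\begin{corollary}
A bounded subset $S$ of a quasi-normed space, with $0\in S$, is totally bounded if and only if $\inf_{n\neq m}\dist(x_n-x_m,S)=0$ for every sequence $(x_n)_{n=1}^\infty$ in $S$.
\end{corollary}

The closest earlier result for non-convex sets that we know of is the combinatorial lemma behind Kottman's original proof. It concerns a symmetric set $S$ of finitely supported $\{0,\pm1\}$-valued sequences that contains the unit vectors, and it produces an infinite subset no two distinct elements of which have their difference in $S$. This is a discrete case of Theorem~A in $c_0$. Finite, sum-free and complex variants of the lemma were given by Glakousakis and Mercourakis \cite{GlMe}. Theorem~A may also be read as an infinite, metric counterpart of the Erd\H{o}s--Moser problem, which asks for large subsets of a finite set whose pairwise sums avoid that set; see \cite{TaoVu}.\smallskip

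We next drop the homogeneity of the norm. Let $X$ be a metrisable topological vector space. Call a metric $d$ on $X$ \emph{admissible} if it is translation-invariant and induces the topology, and put $B_r=\{x\colon d(x,0)\leq r\}$. Balls of different radii may now have unrelated shapes, and they need not be bounded sets. The obstruction to the Elton--Odell theorem turns out to be a classical one, namely the Schwartz property. (Definitions are recalled in Section~2. Locally convex spaces and quasi-normed spaces are locally pseudoconvex.)

\begin{theoremb}
Let $X$ be a metrisable topological vector space.
\begin{itemize}
\item[(i)] Suppose that $X$ is not a Schwartz space, and let $d$ be an admissible metric. Then there are arbitrarily small $r>0$ for which one can find $\e>0$ and a sequence $(x_n)_{n=1}^\infty$ in $B_r$ with
$$d(x_n,\pm x_m)\geq r+\e\qquad(n\neq m).$$
If $X$ is locally pseudoconvex, the sequence may be chosen so that this holds with every scalar of modulus one in place of $\pm1$.
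\item[(ii)] Suppose that $X$ is a locally pseudoconvex Schwartz space. Then $X$ has an admissible metric such that, for all $r,\e>0$, every $(r+\e)$-separated subset of $B_r$ is finite.
\end{itemize}
\end{theoremb}

Kottman's theorem survives further, with a single exception. We write $\K$ for the scalar field.

\begin{theoremc}
Let $X$ be an infinite-dimensional, locally pseudoconvex $F$-space.
\begin{itemize}
\item[(i)] Suppose that $X$ is not isomorphic to $\K^\N$, and let $d$ be an admissible metric. Then for every sufficiently small $r>0$ there is a sequence $(x_n)_{n=1}^\infty$ in $B_r$ with $d(x_n,\theta x_m)>r$ whenever $n\neq m$ and $|\theta|=1$.
\item[(ii)] The space $\K^\N$ has an admissible metric for which no ball $B_r$ contains infinitely many points at mutual distances greater than $r$.
\end{itemize}
\end{theoremc}

Thus the two classical theorems have different ranges. On $C^\infty[0,1]$, or on the space of entire functions, Kottman's theorem holds for every admissible metric, while the Elton--Odell theorem fails for some.\smallskip

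All the positive assertions follow from one result, Theorem~\ref{main}. Its proof alternates two steps. If the required sequence does not exist, an ordinal rank argument places approximate copies of all finite faces of an infinite cube inside the set. A random choice of vertices then shows that the edges can be lengthened by a factor of $\sqrt2$, which cannot go on forever in a bounded set. These steps correspond to the two cases in \cite{EO}, and the second is modelled on the familiar $2$-separated sequence $e_1+\dots+e_n-e_{n+1}$ in $c_0$. Ranks of trees are a standard tool in Banach space theory (see Bourgain \cite{Bourgain}), and copies of $c_0$ have been extracted from isometric conditions on pairs of vectors in \cite{OS} and \cite{FOSZ}. None of those results is used below.

\section{Preliminaries}
Vector spaces are real or complex, and $\T=\{\theta\in\K\colon|\theta|=1\}$. A set $V$ is \emph{balanced} if $\lambda V\subseteq V$ whenever $|\lambda|\leq1$. A set is \emph{$r$-separated} if distinct points of it are at distance at least $r$.

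\subsection{Metric linear spaces}
General references are \cite{KPR,Rolewicz}. For $0<p\leq1$, a \emph{$p$-seminorm} is a subadditive function $q\colon X\to[0,\infty)$ such that $q(\lambda x)=|\lambda|^pq(x)$. By the Aoki--Rolewicz theorem, for every quasi-norm $\|\cdot\|$ there are $p$, a $p$-seminorm $q$ and a constant $C$ such that
\begin{equation}\label{AR}
C^{-1}\|x\|^p\leq q(x)\leq C\|x\|^p\qquad(x\in X).
\end{equation}

An \emph{$F$-space} is a complete metrisable topological vector space. A topological vector space is \emph{locally pseudoconvex} if its topology is generated by $p$-seminorms, where $p$ may vary with the seminorm. If $q$ is a $p$-seminorm and $0<p'\leq p$, then $q^{p'/p}$ is a $p'$-seminorm. Finitely many of them can therefore be given a common exponent, and every neighbourhood of $0$ in such a space contains the unit ball of a continuous $p$-seminorm for some $p$.\smallskip

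A topological vector space is a \emph{Schwartz space} if for every neighbourhood $W$ of $0$ there is a neighbourhood $U$ of $0$ which, for each $\mu>0$, is covered by finitely many translates of $\mu W$. Nuclear Fr\'echet spaces are Schwartz spaces. Infinite-dimensional quasi-normed spaces are not, since their balls are not totally bounded.

\subsection{Trees and ultrafilters}
A \emph{tree} is a set $T$ of finite sequences that contains the empty sequence and is closed under taking initial segments. If $T$ has an infinite branch, we put $o(T)=\infty$, a symbol greater than every ordinal. Otherwise its \emph{rank} is the ordinal defined recursively by
$$o(T)=\sup\{o(T_w)+1\colon(w)\in T\},\qquad T_w=\{(w_1,\dots,w_n)\colon(w,w_1,\dots,w_n)\in T\}.$$
The rank is monotone under inclusion, and $o(T)\geq1$ exactly when $T$ contains a sequence of length one.\smallskip

Given an ultrafilter $\U$, we say that a property holds for \emph{$\U$-almost all} $x$ if the set of such $x$ belongs to $\U$. This quantifier commutes with negation and with finite conjunctions and disjunctions.

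\section{Proof of Theorem A}
\subsection{A general separation theorem}
We treat two situations at once. In each, $X$ is a vector space, and we fix a function $q$, a set of scalars $\Theta$ and a non-empty balanced set $V\subseteq X$.
\begin{itemize}
\item[(a)] $q$ is a $p$-seminorm, $\Theta=\T$, and $V=\{x\colon q(x)\leq t\}$ for some $t>0$.
\item[(b)] $q(0)=0$ and $q(x)=1$ for $x\neq0$, $\Theta=\{-1,1\}$, and $V$ is arbitrary.
\end{itemize}
In both cases $q$ is subadditive and invariant under multiplication by elements of $\Theta$. For $A\subseteq X$ and $0<\delta\leq1$ put
$$A^\delta=\{x\in X\colon q(x-a)<\delta\text{ for some }a\in A\}.$$
In case (b) we simply have $A^\delta=A$. A \emph{$\Theta$-sum} is a signed sum with coefficients in $\Theta$.

\begin{theorem}\label{main}
In either situation, let $(S_r)_{0\leq r\leq1}$ be a non-decreasing family of subsets of $X$ such that
\begin{itemize}
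\item[(i)] $S_0$ contains a sequence $(v_n)_{n=1}^\infty$ with $v_n-v_m\notin V+V$ for $n\neq m$;
\item[(ii)] $S_1-S_1\subseteq MV$ for some $M>0$.
\end{itemize}
Then there are $0<r<s\leq1$, $\e\in(0,1]$ and a sequence in $S_r$ none of whose $\Theta$-sums belongs to $S_s^\e$.
\end{theorem}

Until the theorem is proved, we assume (i), (ii) and the negation of the conclusion:
\begin{itemize}
\item[(H)] \emph{for all $0<r<s\leq1$ and $\e\in(0,1]$, every sequence in $S_r$ has a $\Theta$-sum in $S_s^\e$.}
\end{itemize}

We first explain how coefficients will be rounded. By singling out its last two terms, we may write any $\Theta$-sum of $(x_n)_{n=1}^\infty$ as
\begin{equation}\label{sum}
\sum_{i<k}\theta_ix_i+\alpha x_k+\beta x_n,\qquad k<n,\quad\theta_i\in\Theta\cup\{0\},\quad\alpha,\beta\in\Theta.
\end{equation}
For each $\eta>0$ fix finite sets $\Theta(\eta)\subseteq\Theta$ and $\Gamma_k(\eta)\subseteq(\Theta\cup\{0\})^{k-1}$ ($k\in\N$) with the following property.
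\begin{itemize}
\item[(R)] \emph{For any sequence in $S_1$, each vector \eqref{sum} is at $q$-distance less than $\eta$ from one with the same $k,n$ and with $(\theta_i)_{i<k}\in\Gamma_k(\eta)$, $\alpha,\beta\in\Theta(\eta)$.}
\end{itemize}
In case (b) no rounding is needed. In case (a) sufficiently fine finite nets will do, because $q$ is bounded on $S_1$ by (ii), and $q(\theta x-\theta'x)=|\theta-\theta'|^pq(x)$. Note that $\Theta(\eta)$ does not depend on $k$.

\subsection{The rank of an ultrafilter}
Let $\mu>0$ and let $F\subseteq X$ be finite. A finite or infinite sequence $(w_i)$ is \emph{$(\mu,F)$-free} if
$$w_i\notin F+\mu V\quad\text{for all }i,\qquad w_i-w_j\notin F+\mu V\quad\text{for all }j<i.$$
For $A\subseteq X$ and $\delta\in(0,1]$, let $T_\mu(A,F,\delta)$ consist of the empty sequence and all $(\mu,F)$-free sequences $(w_1,\dots,w_n)$ that have a \emph{base point}, that is, a vector $z$ with
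$$z+\sum_{i\in I}w_i\in A^\delta\quad\text{for every }I\subseteq\{1,\dots,n\}.$$
This is a tree. It shrinks when $A$ or $\delta$ is decreased, or $F$ is enlarged.\smallskip

Let $\Omega$ be the set of ultrafilters on $X$ that contain $S_r$ for every $r>0$. For $\U\in\Omega$ define
$$\rho_\mu(\U)=\min\big\{o\big(T_\mu(A,F,\delta)\big)\colon A\in\U,\ F\subseteq X\text{ finite},\ 0<\delta\leq1\big\}.$$

\begin{lemma}\label{start}
There is $\U\in\Omega$ with $\rho_1(\U)\geq1$.
\end{lemma}

\begin{proof}
Let $\U$ be the image of a non-principal ultrafilter on $\N$ under $n\mapsto v_n$. Take $A\in\U$ and a finite set $F$. Then $v_n\in A$ for infinitely many $n$; fix one such index $m$. By (i), for each $f\in F$ at most one $n$ satisfies $v_n-v_m\in f+V$. Hence $v_n-v_m\notin F+V$ for some $v_n\in A$, and the one-term sequence $(v_n-v_m)$ belongs to $T_1(A,F,\delta)$ for every $\delta$.
\end{proof}

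Although its values are ordinals, $\rho_\mu$ attains its maximum. This spares us any argument at limit ordinals.

\begin{lemma}\label{max}
For each $\mu>0$, the function $\rho_\mu$ has a greatest value $\gamma$ on $\Omega$, possibly $\infty$. Moreover, there are $s,\delta\in(0,1]$, a finite set $F$ and sets $A_1,\dots,A_L$ such that
\begin{equation}\label{cover}
S_s\subseteq A_1\cup\dots\cup A_L\qquad\text{and}\qquad o\big(T_\mu(A_l,F,\delta)\big)\leq\gamma\quad(1\leq l\leq L).
\end{equation}
\end{lemma}

\begin{proof}
For each $\V\in\Omega$ choose $A_\V\in\V$, $F_\V$ and $\delta_\V$ that realise the minimum defining $\rho_\mu(\V)$. Some $S_s$ with $s>0$ is covered by finitely many of the sets $A_\V$. Otherwise the sets $S_s$ ($s>0$) and $X\setminus A_\V$ ($\V\in\Omega$) would have the finite intersection property, and an ultrafilter $\U$ containing them all would lie in $\Omega$ and omit $A_\U$.

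Let $A_l=A_{\V_l}$ ($1\leq l\leq L$) be such a cover. Put $F=\bigcup_lF_{\V_l}$, $\delta=\min_l\delta_{\V_l}$ and $\gamma=\max_l\rho_\mu(\V_l)$. Then \eqref{cover} holds. Every $\U\in\Omega$ contains some $A_l$, so $\rho_\mu(\U)\leq\gamma$.
\end{proof}

\subsection{From one edge to an infinite cube}

\begin{lemma}\label{cube}
If $\rho_\mu\geq1$ at some point of $\Omega$, then $\rho_\mu=\infty$ at some point of $\Omega$.
\end{lemma}

\begin{proof}
Take $\gamma,s,\delta,F,A_1,\dots,A_L$ from Lemma~\ref{max}, and $\U\in\Omega$ with $\rho_\mu(\U)=\gamma\geq1$. Suppose that $\gamma$ is an ordinal. Put $\eta=\delta/3$. Throughout the proof, `almost all' refers to $\U$.

We claim that there are $e\in X$ and $\alpha,\beta\in\Theta$ such that
\begin{equation}\label{return}
\text{for almost all $x$, for almost all $y$,}\qquad e+\alpha x+\beta y\in S_s^\eta.
\end{equation}
Suppose not. Then, for all $e,\alpha,\beta$, statement \eqref{return} holds with $\notin$ in place of $\in$. We choose $x_1,x_2,\ldots\in S_{s/2}$ recursively. Once $x_1,\dots,x_{k-1}$ are known, call $(e,\alpha,\beta)$ a \emph{triple of level $k$} if $\alpha,\beta\in\Theta(\eta/2)$ and $e=\sum_{i<k}\theta_ix_i$ for some $(\theta_i)_{i<k}\in\Gamma_k(\eta/2)$. We require of $x_n$ that
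\begin{itemize}
\item[(1)] for each triple of level $n$, we have $e+\alpha x_n+\beta y\notin S_s^\eta$ for almost all $y$;
\item[(2)] for each $k<n$ and each triple of level $k$, we have $e+\alpha x_k+\beta x_n\notin S_s^\eta$.
\end{itemize}
There are finitely many requirements, and each holds for almost all $x_n$: those in (1) by our supposition, and those in (2) by (1) at stage $k$. Since $S_{s/2}\in\U$, the recursion continues. By (2) and (R), no $\Theta$-sum of the resulting sequence lies in $S_s^{\eta/2}$. This contradicts (H) and proves the claim.\smallskip

Fix $e,\alpha,\beta$ as in \eqref{return}. Since $S_s^\eta\subseteq\bigcup_lA_l^\eta$, there is $l$ such that
$$D=\{x\colon e+\alpha x+\beta y\in A_l^\eta\text{ for almost all }y\}\in\U.$$
As $\rho_\mu(\U)\geq1$, the tree $T_\mu(D,\alpha^{-1}F,\eta)$ contains a one-term sequence $(w)$. Thus $\alpha w\notin F+\mu V$, and there are $z\in X$ and $u_0,u_1\in D$ with $q(z-u_0)<\eta$ and $q(z+w-u_1)<\eta$. Put
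$$E=\{y\colon e+\alpha u_i+\beta y\in A_l^\eta\text{ for }i=0,1\}\in\U,\qquad F'=\beta^{-1}\big(F\cup(F+\alpha w)\big).$$

Let $(w_1,\dots,w_n)\in T_\mu(E,F',\eta)$ have base point $z'$; if $n=0$, let $z'$ be any point of $E$. By the choice of $F'$, the sequence $(\alpha w,\beta w_1,\dots,\beta w_n)$ is $(\mu,F)$-free. For $i\in\{0,1\}$ and $I\subseteq\{1,\dots,n\}$, the vector
$$e+\alpha(z+iw)+\beta\Big(z'+\sum_{j\in I}w_j\Big)$$
is at $q$-distance less than $2\eta$ from $e+\alpha u_i+\beta y$ for some $y\in E$, so it belongs to $A_l^{\delta}$. Hence $(\alpha w,\beta w_1,\dots,\beta w_n)\in T_\mu(A_l,F,\delta)$, with base point $e+\alpha z+\beta z'$. It follows that
$$o\big(T_\mu(A_l,F,\delta)\big)\geq o\big(T_\mu(E,F',\eta)\big)+1\geq\gamma+1,$$
contrary to \eqref{cover}.
\end{proof}

\subsection{From an infinite cube to a longer edge}

\begin{lemma}\label{longer}
If $\rho_\mu=\infty$ at some point of $\Omega$, then $\rho_{\sqrt2\mu}\geq1$ at some point of $\Omega$.
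\end{lemma}

\begin{proof}
Suppose that $\rho_{\sqrt2\mu}$ vanishes on $\Omega$. Lemma~\ref{max} gives $s,\delta,F$ and a cover $A_1,\dots,A_L$ of $S_s$ such that no tree $T_{\sqrt2\mu}(A_l,F,\delta)$ contains a one-term sequence. In other words,
\begin{equation}\label{small}
A_l^\delta-A_l^\delta\subseteq F+\sqrt2\mu V\qquad(1\leq l\leq L).
\end{equation}
Put $\eta=\delta/4$. Let $\Lambda$ be the finite set of those numbers $\beta\pm\alpha$, with $\alpha,\beta\in\Theta(\eta)$, that have modulus at least $\sqrt2$, and let $F'=\bigcup_{\lambda\in\Lambda}\lambda^{-1}F$.

By hypothesis, $T_\mu(S_{s/2},F',\eta)$ has an infinite branch $(w_i)_{i=1}^\infty$. Since the branch is $(\mu,F')$-free and $V$ is balanced, we have $\lambda(w_i-w_j)\notin F+\sqrt2\mu V$ for $\lambda\in\Lambda$ and $j<i$. Together with \eqref{small}, this shows that
\begin{equation}\label{few}
\#\{i\colon c+\lambda w_i\in S_s^\delta\}\leq L\qquad(c\in X,\ \lambda\in\Lambda).
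\end{equation}

Let $N_k=\#\Gamma_k(\eta)\cdot(\#\Theta(\eta))^2$. Choose pairwise disjoint sets $I_1,J_1,I_2,J_2,\ldots\subseteq\N$ with
$$\#I_k=\#J_k=2^{k+1}LN_k.$$
Let $z_k$ be a base point for an initial segment of the branch that includes all the indices in $\bigcup_{i\leq k}(I_i\cup J_i)$. Choose $a_k\in I_k$ and $b_k\in J_k$ ($k\in\N$) uniformly at random, all independently, and set
$$y_k=z_k+\sum_{i<k}(w_{a_i}+w_{b_i})+w_{a_k}+\sum_{j\in J_k\setminus\{b_k\}}w_j.$$
No index is repeated here, so $y_k\in S_{s/2}^\eta$. Select $x_k\in S_{s/2}$, as a function of $y_k$, with $q(x_k-y_k)<\eta$. Both $x_k$ and $y_k$ depend only on $a_1,b_1,\dots,a_k,b_k$.\smallskip

Fix $k<n$, $(\theta_i)_{i<k}\in\Gamma_k(\eta)$ and $\alpha,\beta\in\Theta(\eta)$, and consider the random vector
\begin{equation}\label{Y}
Y=\sum_{i<k}\theta_ix_i+\alpha y_k+\beta y_n.
\end{equation}
The variables $a_k,b_k$ enter $y_k$ only through $w_{a_k}-w_{b_k}$, and they enter $y_n$ only through $w_{a_k}+w_{b_k}$. Therefore
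$$Y=c+(\beta+\alpha)w_{a_k}+(\beta-\alpha)w_{b_k},$$
where $c$ is a function of the remaining variables. Since $|\beta+\alpha|^2+|\beta-\alpha|^2=4$, at least one of the two coefficients belongs to $\Lambda$. Conditioning on all the variables except the corresponding one, we obtain from \eqref{few} that
$$\mathbb P(Y\in S_s^\delta)\leq\frac{1}{2^{k+1}N_k}.$$

Let $G_n$ be the event that, for this $n$, none of the vectors \eqref{Y} lies in $S_s^\delta$. There are $N_k$ choices of coefficients for each $k<n$, so
$$\mathbb P(G_n)\geq1-\sum_{k\geq1}2^{-k-1}=\tfrac12.$$
Consequently, with probability at least $1/2$, infinitely many of the events $G_n$ occur. Fix such an outcome and let $N$ be the set of those $n$. By (R), each $\Theta$-sum of $(x_n)_{n\in N}$ is at $q$-distance less than $3\eta$ from a vector \eqref{Y} with $n\in N$. That vector is outside $S_s^{4\eta}$, so the sum is outside $S_s^\eta$. This contradicts (H).
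\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Under (H), Lemmas~\ref{start}, \ref{cube} and~\ref{longer} show by induction that, for each $\mu=2^{j/2}$ ($j\geq0$), there is $\U\in\Omega$ with $\rho_\mu(\U)\geq1$. In particular $T_\mu(S_1,\{0\},1)$ contains a one-term sequence, so $S_1^1-S_1^1\not\subseteq\mu V$. However, (ii) implies $S_1^1-S_1^1\subseteq\mu V$ for all large $\mu$. Indeed, in case (a) we have $q\leq M^pt+2$ on this set, and in case (b) we have $S_1^1=S_1$. Hence (H) is false.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $q$ as in \eqref{AR}. Since $S$ is not totally bounded, it contains a sequence with $q(v_n-v_m)>2t$ ($n\neq m$) for some $t>0$. Apply Theorem~\ref{main} in case (a), with $S_r=S\cup\{0\}$ for all $r$. We obtain a sequence $(x_n)_{n=1}^\infty$ in $S\cup\{0\}$ whose signed sums are bounded away from $S\cup\{0\}$, with respect to $q$ and hence to the quasi-norm. Its terms are distinct because $x_n-x_m\neq0$ for $n\neq m$. They are non-zero because $x_n+x_m\notin S\cup\{0\}$. Thus they belong to $S$.
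\end{proof}

\begin{proof}[Proof of Corollary~\ref{quasi}]
Take $q$ as in \eqref{AR}, and let $B_X$ be the unit ball. Theorem~A gives $\delta>0$ and a sequence $(x_n)_{n=1}^\infty$ in $B_X$ whose signed sums $\sigma$ satisfy $\dist_q(\sigma,B_X)\geq\delta$. No subsequence tends to $0$. Passing to a subsequence, we may assume that $\|x_n\|\to c\in(0,1]$ so quickly that the unit vectors $u_n=x_n/\|x_n\|$ satisfy $\sum_nq(u_n-x_n/c)<\delta/2$. Since $B_X\subseteq c^{-1}B_X$,
$$\dist_q(\sigma/c,B_X)\geq c^{-p}\dist_q(\sigma,B_X)\geq\delta.$$
So every signed sum $\tau$ of $(u_n)_{n=1}^\infty$ has $\dist_q(\tau,B_X)\geq\delta/2$. It follows that $\|\tau\|>1$ and
$$\delta/2\leq q\big(\tau-\tau/\|\tau\|\big)\leq C(\|\tau\|-1)^p.$$
We may take $\e=(\delta/(2C))^{1/p}$.
\end{proof}

\section{Separation in metric linear spaces}
\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B(i)]
Let $W$ be a neighbourhood of $0$ for which the Schwartz condition fails, and choose a balanced neighbourhood $V_0$ with $V_0+V_0\subseteq W$. Let $R>0$ be any number so small that $B_R-B_R\subseteq V_0$. For some $\mu>0$, the ball $B_{R/2}$ is not covered by finitely many translates of $\mu W$. It therefore contains a sequence with $v_n-v_m\notin\mu W$ for $m<n$.

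Put $V=\mu V_0$ and $S_a=B_{(1+a)R/2}$ ($0\leq a\leq1$). The hypotheses of Theorem~\ref{main} hold in case (b). Hence there are $R/2<r<r'\leq R$ and a sequence in $B_r$ with $x_n\pm x_m\notin B_{r'}$ for $n\neq m$. We take $\e=r'-r$.

If $X$ is locally pseudoconvex, we choose $V_0$ to be the unit ball of a continuous $p$-seminorm and use case (a) instead.
\end{proof}

For the converse we need a metric whose balls gain compactness each time the radius is decreased. We obtain one from Peetre's $K$-functional (see \cite[Chapter~3]{BL}) by tying the interpolation parameter to the radius.

\begin{lemma}\label{gauge}
Let $P\leq Q$ be $p$-seminorms on $X$ such that the unit ball of $Q$ is totally bounded for $P$. Then there is an even, subadditive function $\psi$ on $X$ such that
\begin{itemize}
\item[(i)] $\min\{P,1\}\leq\psi\leq\min\{Q,1\}$;
\item[(ii)] whenever $0<r<r'$, the set $\{\psi\leq r\}$ is a finite union of sets of $\psi$-diameter at most $r'$.
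\end{itemize}
\end{lemma}

\begin{proof}
For $0<t\leq1$ and $0<s<1$ put
$$K(t,x)=\inf_{y\in X}\big(P(x-y)+tQ(y)\big),\qquad N_s(x)=\sup_{0<t\leq1}t^{-s}K(t,x).$$
We have $K(1,x)=P(x)$ and $K(t,x)\leq\min\{P(x),tQ(x)\}$. Thus the $N_s$ are $p$-seminorms and $P\leq N_s\leq N_{s'}\leq Q$ for $s<s'$.

We claim that, for $s<s'$, every $N_{s'}$-bounded set $E$ is totally bounded for $N_s$. Suppose that $N_{s'}<C$ on $E$. For each $t$, every point of $E$ is within $P$-distance $Ct^{s'}$ of the set $\{Q\leq Ct^{s'-1}\}$, which is totally bounded for $P$. So $E$ is totally bounded for $P$. Splitting the supremum at $t=\tau$ gives
$$N_s(x)\leq\max\{\tau^{s'-s}N_{s'}(x),\ \tau^{-s}P(x)\}\qquad(0<\tau\leq1).$$
Applied to differences of points of $E$, with $\tau$ small, this proves the claim.\smallskip

Now define
$$\psi(x)=\inf\big(\{r\in(0,1)\colon N_{1-r}(x)\leq r\}\cup\{1\}\big).$$
The inequality $N_{1-r}(x)\leq r$ persists as $r$ increases, so it holds whenever $\psi(x)<r<1$. The function $\psi$ is even, and (i) follows from $P\leq N_s\leq Q$. If $\psi(x)<a$, $\psi(y)<b$ and $a+b<1$, then
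$$N_{1-a-b}(x+y)\leq N_{1-a}(x)+N_{1-b}(y)\leq a+b.$$
As $\psi\leq1$, subadditivity follows.

Assertion (ii) is trivial for $r'\geq1$. Otherwise choose $a\in(r,r')$. The set $\{\psi\leq r\}$ is bounded for $N_{1-a}$, so by the claim it is a finite union of sets of $N_{1-r'}$-diameter at most $r'$. These have $\psi$-diameter at most $r'$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Let $p_k$-seminorms $P_k$ ($k\in\N$) generate the topology. By the Schwartz property, for each $k$ there is a continuous $p_k'$-seminorm $Q_k$ whose unit ball is totally bounded for $P_k$. After taking powers we may assume that $p_k=p_k'$, and after replacing $Q_k$ by $\max\{P_k,Q_k\}$, that $P_k\leq Q_k$. Let $\psi_k$ be given by Lemma~\ref{gauge}, and put
$$d(x,y)=\max_k2^{-k}\psi_k(x-y).$$
By part (i) of the lemma, $d$ is an admissible metric.

Let $0<r<r'$. For each of the finitely many $k$ with $2^{-k}>r'$, partition $B_r\subseteq\{\psi_k\leq2^kr\}$ into finitely many sets of $\psi_k$-diameter at most $2^kr'$. The common refinement consists of finitely many sets of $d$-diameter at most $r'$. Taking $r'=r+\e/2$ completes the proof.
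\end{proof}

\subsection{Proof of Theorem C}
Here we measure a ball by the $p$-seminorm that it generates.

\begin{proof}[Proof of Theorem C]
(i) Some continuous $p$-seminorm $q$ on $X$ has a kernel of infinite codimension. Otherwise each of them would factor through a finite-dimensional Hausdorff quotient, so $X$ would carry its weak topology; and an infinite-dimensional Fr\'echet space that carries its weak topology is isomorphic to $\K^\N$.

Let $r$ be so small that $S=B_r$ is contained in $\{q\leq1\}$. Since $S$ spans $X$, the formula
$$q_S(x)=\inf\Big\{\sum_{i=1}^n|\lambda_i|^p\colon n\in\N,\ x=\sum_{i=1}^n\lambda_is_i,\ s_i\in S\Big\}$$
defines a $p$-seminorm. We have $q\leq q_S$, and $q_S\leq1$ on $S$.

Suppose that $S$ is totally bounded for $q_S$. Then there is a finite-dimensional subspace $E$ such that the $p$-seminorm $\bar q(x)=\dist_{q_S}(x,E)$ is at most $1/2$ on $S$. By the definition of $q_S$, we get $\bar q\leq q_S/2$ on $X$. Taking the infimum over each coset of $E$ gives $\bar q\leq\bar q/2$, so $\bar q=0$. The image of $E$ is thus dense in the Hausdorff space $X/\ker q_S$, which must then be finite-dimensional. This is impossible, since $\ker q_S\subseteq\ker q$.

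Hence $S$ is bounded but not totally bounded for $q_S$. Theorem~\ref{main}, in case (a) for $q_S$ and with every set of the family equal to $S$, gives a sequence in $B_r$ with no signed sum in $B_r$. In particular $d(x_n,\theta x_m)>r$ for $n\neq m$ and $|\theta|=1$.\smallskip

(ii) On $\K^\N$ take $d(x,y)=\max_k2^{-k}\min\{|x(k)-y(k)|,1\}$. The finitely many coordinates with $2^{-k}>r$ are bounded on $B_r$, and the others contribute at most $r$ to any distance. So $B_r$ is a finite union of sets of diameter at most $r$.
\end{proof}

\section{Concluding remarks}
\subsection{On the hypotheses}
Boundedness cannot be omitted from Theorem~A, as any non-zero subgroup shows. The number $\e$ cannot be bounded below in terms of the diameter of $S$ and the separation of a sequence in $S$: for the unit ball of $\ell_p$ one has $\e\leq2^{1/p}-1$ (see \cite{Kottman}). Nor can the sequence be replaced by an uncountable set when $S$ is non-separable, because the unit ball of $c_0(\omega_1)$ has no uncountable $(1+\e)$-separated subset for any $\e>0$ \cite{EO}.\smallskip

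The proof of Theorem~B(i) does not use the triangle inequality. It needs only that the sets $B_r$ increase with $r$ and form a base of neighbourhoods of $0$. Translation invariance, on the other hand, is essential. Consider a ball of radius $r$ in the positive cone $c_0^+$ of $c_0$, and let $\e>0$. Beyond some index, depending only on the centre and on $\e$, all coordinates of all points of the ball lie in $[0,r+\e]$. The ball is therefore a finite union of sets of diameter at most $r+\e$. By Aharoni's theorem \cite{Aharoni}, every separable metric space embeds bi-Lipschitzly into $c_0^+$. Thus every separable Banach space carries a non-invariant metric, bi-Lipschitz equivalent to the norm, in which no ball of radius $r$ contains an infinite $(r+\e)$-separated set.

\subsection{A few open problems}
Outside the locally pseudoconvex class, Theorem~B gives only one implication, and the proof of Theorem~C does not apply.

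\begin{problem}
Which Schwartz $F$-spaces satisfy the Elton--Odell theorem for every admissible metric? Is Theorem~C true for all infinite-dimensional $F$-spaces?
\end{problem}

In Lemma~\ref{longer} we used commutativity to combine two occurrences of the same edge. We do not know whether this can be avoided.

\begin{problem}
Let $G$ be a closed subgroup of a Banach--Lie group, and suppose that $G$ is not locally compact. Given a compatible left-invariant metric on $G$, must some ball of radius $r$ contain an infinite $(r+\e)$-separated set, with $\e>0$?
\end{problem}

\end{document}
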